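\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tth}{\mathrm{th}}
\newcommand{\nth}{\mathrm{nth}}
\newcommand{\mix}{\mathrm{mix}}
\begin{document}

\title{Thermal versus non-thermal fluctuations in nonlinear membrane models:\\ an exact threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a lattice membrane with nonlinear tension and bending elasticity, driven by thermal noise of strength $D_0$ and by a non-thermal force of variance $F_0$ and relaxation time $\tau$. The steady state is not known explicitly, and the two noises do not superpose. For uniformly convex energies with bounded elastic moduli we prove that, in large 1+1 and 2+1 dimensional systems, non-thermal fluctuations overtake thermal ones exactly at $\tau_c=D_0/2F_0$, however strong the nonlinearity. We also find the crossover functions when $\tau$ grows with the system size. The proof rests on two further results: sharp bounds on the fluctuations at every size, which also cover polynomial energies, and a Gaussian long-wavelength limit that is uniform in $\tau$.
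\end{abstract}

\maketitle

\section{Introduction}

A living membrane is agitated both by its thermal bath and by active sources such as pumps and the cytoskeleton \cite{PB}. A modeller needs to know which of the two matters more. Chattopadhyay \cite{C} posed this question for a linear membrane driven by white noise and by an exponentially correlated force. He concluded that the non-thermal force dominates only when its relaxation time $\tau$ is large, and left nonlinearities for future work.

Linear models of this kind are solvable mode by mode \cite{Gov,LSL}. Nonlinear systems with the same noise have been treated by expansions in small $\tau$ \cite{Fodor,MA}. The closest recent study is by C\'amara, Kolton and Iguain \cite{CKI}, who consider an anharmonic string driven by the non-thermal force alone. Using scaling arguments, a Hartree approximation and simulations, they find Edwards--Wilkinson behaviour with a renormalized tension at large scales. Renormalization group arguments also suggest that a nonlinearity of divergence form leaves the noise strength unchanged \cite{LDS}.

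In equilibrium there are rigorous variance bounds \cite{BL} and Gaussian scaling limits \cite{NS,GOS,Thoma}. They use the Gibbs measure, which a coloured force destroys. Dynamical methods have given the deterministic hydrodynamic limit for noise that is white in time \cite{CDS,AD}. We know of no corresponding results for the steady-state fluctuations under coloured noise. In this article we prove such results and use them to decide the competition between the two noises, with no expansion in $\tau$ or in the nonlinearity.

Our model is a height $Z(x,t)$ on a periodic lattice of $N=L^d$ sites with unit spacing, measured from its spatial mean. Let $\nabla$ and $\Delta$ be the lattice gradient and Laplacian, and put
\[
\D Z=(\sqrt T\,\nabla Z,\ \sqrt B\,\Delta Z),\qquad T,B\ge0,\quad T+B>0 .
\]
The energy is $\sum_xV(\D Z(x))$ and the dynamics is
\begin{equation}
\partial_tZ=-\D^\dagger V'(\D Z)+P(\eta_\tth+\eta_\nth),
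\label{model}
\end{equation}
where $P$ removes the spatial mean and the friction has been absorbed into the unit of time. The two noises are centred, Gaussian, independent of each other and independent from site to site. Their time correlations are
\[
C_\tth(t)=D_0\,\delta(t),\qquad C_\nth(t)=F_0\,e^{-|t|/\tau}.
\]
We write
\[
\theta=2F_0\tau/D_0,\qquad S=D_0+2F_0\tau ,
\]
so that $S$ is the maximum of the total noise spectrum. The choice $V(p)=|p|^2/2$ gives the lattice form of the model of Ref.~\cite{C}, with tension $T$ and rigidity $B$. We allow any $C^2$ function $V$ whose Hessian obeys one of two hypotheses:
\begin{itemize}
\item[(H1)] $V''\ge1$, and $V''$ grows at most polynomially.
\item[(H2)] $1\le V''\le\kappa$ for some finite $\kappa$, however large.
\end{itemize}
The lower bound $1$ is a normalization of $T$ and $B$. No symmetry of $V$ is assumed.

Since the noises do not superpose, their shares of the roughness $W=\av{Z(x,t)^2}$ must be defined. We use the usual decomposition of a variance,
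\begin{equation}
W=W_\tth+W_\nth+W_\mix,\qquad W_i=\big\langle \mathsf E[Z(x,t)\,|\,\eta_i]^2\big\rangle,\qquad R=\frac{W_\nth}{W_\tth},
\end{equation}
where $i\in\{\tth,\nth\}$. Thus $W_i$ is the correlation between two copies of the membrane that share only the noise $\eta_i$. The remainder $W_\mix\ge0$ is due to both noises jointly, and vanishes in a linear model. Our main result holds whichever noise it is assigned to.

\medskip\noindent
{\bf Threshold.} {\it Assume (H2), let $d=1$ or $2$, fix $D_0,F_0>0$ and put $\tau_c=D_0/2F_0$. At fixed $\tau$, $R\to\tau/\tau_c$ and $W_\mix/W\to0$ as $L\to\infty$. Moreover, for each $\delta>0$ there is an $L_0$ such that, for $L\ge L_0$,}
\begin{equation}
\begin{aligned}
W_\tth&>W_\nth+W_\mix &&\text{for all }\tau\le(1-\delta)\tau_c,\\
W_\nth&>W_\tth+W_\mix &&\text{for all }\tau\ge(1+\delta)\tau_c .
\end{aligned}
\label{threshold}
\end{equation}

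\medskip
We first derive bounds valid at any size, then the long-wavelength limit, and finally apply both to the string and to the membrane.

\section{Non-thermal fluctuations at finite size}

Let $e_k(x)=N^{-1/2}e^{ik\cdot x}$, let $(\cdot,\cdot)$ be the scalar product summed over sites, and put $Z_k=(e_k,Z)$. We have $\D e_k=b_ke_k$, with
\[
b_k=\big(\sqrt T(e^{ik_1}-1),\dots,\sqrt T(e^{ik_d}-1),-\sqrt B\lambda_k\big),\qquad \lambda_k=\sum_j4\sin^2(k_j/2).
\]
The harmonic relaxation rates are $\alpha_k=|b_k|^2=T\lambda_k+B\lambda_k^2$. Sums over $k$ exclude $k=0$. The local moduli are $a(x,t)=V''(\D Z(x,t))$, and their mean defines the rates $\bar\alpha_k=b_k^\dagger\av a b_k$.

For scalar or vector functions on $t>0$, define the non-negative forms
\[
Q_i(u,v)=\int_0^\infty\!\!\int_0^\infty C_i(t-s)\,(u(t),v(s))\,dt\,ds .
\]
A linear membrane with rates $\beta_k$ has $W_i=\Phi_i[\beta]\equiv N^{-1}\sum_kQ_i(e^{-\beta_kt},e^{-\beta_kt})$, that is,
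\begin{equation}
\Phi_\tth[\beta]=\frac1N\sum_k\frac{D_0}{2\beta_k},\qquad
\Phi_\nth[\beta]=\frac1N\sum_k\frac{F_0\tau}{\beta_k(1+\tau\beta_k)} .
\end{equation}
These known expressions bracket the nonlinear problem.

\medskip\noindent
{\bf Result 1.} {\it Under (H1), for every $d$, $L$, $D_0$, $F_0$ and $\tau$, and for both noises,}
\begin{equation}
\Phi_i[\bar\alpha]\ \le\ W_i\ \le\ W_i+W_\mix\ \le\ \Phi_i[\alpha].
\label{sandwich}
\end{equation}
{\it All three inequalities are equalities for $V(p)=|p|^2/2$.}

\medskip\noindent
{\it The response to the noise.} By convexity, two solutions of Eq.~(\ref{model}) with the same noise approach each other at least at the rate $\alpha_{\min}=\min_{k\ne0}\alpha_k$. It\^o's formula bounds $\av{|Z|^2}$ uniformly in time. Starting in the remote past therefore defines a unique stationary solution. It is a function of the noise that commutes with shifts in space and time, and so $\av Z=0$.

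Let $U(t,s)$ be the propagator of
\[
\partial_tu=-A(t)u,\qquad A(t)=\D^\dagger a(\cdot,t)\D\ \ge\ A_0\equiv\D^\dagger\D ,
\]
on functions of zero mean, and put $G(t)=U(0,-t)$. If a square-integrable force $h$ is added, the change in $Z$ obeys this linear equation with source $Ph$ and with $a$ replaced by an average of $V''$ along a segment. The change in $Z(0)$ is therefore at most $\int_0^\infty e^{-\alpha_{\min}t}|h(-t)|\,dt$. By dominated convergence, the derivative of $Z(0)$ in the direction $h$ is $\int_0^\infty G(t)h(-t)\,dt$. A functional of Gaussian noise that is Lipschitz along Cameron--Martin directions has all moments and belongs to the Gaussian Sobolev space, with the directional derivative as its gradient \cite{Bog}. In particular $\av a$ is finite.

Expand $Z_k(0)=\sum X_{mn}$ in Wiener chaos, with $m$ the degree in $\eta_i$ and $n$ the degree in the other noise, and let $u_k(t)=G(t)^\dagger e_k$. Then
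\[
Q_i(\av{u_k},\av{u_k})=\av{|X_{10}|^2},\qquad \av{Q_i(u_k,u_k)}=\sum_{m,n} m\av{|X_{mn}|^2}.
\]
The share $W_i$ collects the terms with $m\ge1$ and $n=0$, while $W_i+W_\mix$ collects all terms with $m\ge1$. Hence
\begin{equation}
\frac1N\sum_kQ_i(\av{u_k},\av{u_k})\le W_i\le W_i+W_\mix\le\frac1N\sum_k\av{Q_i(u_k,u_k)} .
\label{chaos}
\end{equation}
The last step is the Gaussian Poincar\'e inequality.

\medskip\noindent
{\it The upper bound.} We use the volume contraction argument familiar from Lyapunov exponents \cite{Temam}. Arrange the $\alpha_k$ in increasing order $\alpha_{(j)}$, and the singular values $s_j(t)$ of $G(t)$ in decreasing order. The logarithm of an $m$-dimensional volume carried by $U$ decreases at a rate equal to the trace of $A$ on the corresponding subspace. Since $A\ge A_0$, this trace is at least $\alpha_{(1)}+\dots+\alpha_{(m)}$. For every realization and every $m$ we thus have
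\[
\prod_{j\le m}s_j(t)s_j(t')\le\prod_{j\le m}e^{-\alpha_{(j)}(t+t')} .
\]
For decreasing positive sequences, domination of all partial products implies domination of the sums \cite{Bhatia}. Together with von Neumann's trace inequality, this gives
\begin{equation}
\sum_k(u_k(t),u_k(t'))=\operatorname{tr}G(t)G(t')^\dagger\le\sum_js_j(t)s_j(t')\le\sum_ke^{-\alpha_k(t+t')} .
\label{trace}
\end{equation}
Multiplying by $C_i(t-t')\ge0$, integrating and using Eq.~(\ref{chaos}) proves the upper bound.

\medskip\noindent
{\it The lower bound.} Fix $k$ and write $\bar\alpha=\bar\alpha_k$. By translation invariance, $\av Ae_k=\bar\alpha e_k$ and $\av{G(t)}e_k=c(t)e_k$ for a complex function $c$. Put $c_0(t)=e^{-\bar\alpha t}$. We have
\[
Q_i(\av{u_k},\av{u_k})=Q_i(c,c)\ge Q_i(c_0,c_0)+2\operatorname{Re}Q_i(c_0,c-c_0),
\]
so it suffices to show that the last term is non-negative.

For $\operatorname{Re}z>0$ define
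\[
f(z)=(z+\bar\alpha)^2\int_0^\infty e^{-zt}(c-c_0)\,dt,\qquad
w(t)=(z+\bar\alpha)\int_{-\infty}^te^{-z(t-s)}U(t,s)e_k\,ds-e_k .
\]
The process $w$ is bounded and stationary, and $f(z)=(z+\bar\alpha)\av{(e_k,w)}$. It satisfies
\[
\partial_tw+(z+A)w=-y,\qquad y=(A-\bar\alpha)e_k,\qquad \av y=0 .
\]
Taking the scalar product with $e_k$ and averaging gives $f(z)=-\av{(y,w)}$. Doing the same with $w$ and taking the real part then gives
\[
\operatorname{Re}f(z)=\av{(w,(\operatorname{Re}z+A)w)}\ge0 .
\]
So $\operatorname{Re}f$ is a non-negative harmonic function in the right half-plane. By its Poisson representation, for real $z>0$,
\[
\varphi(z)\equiv\frac{\operatorname{Re}f(z)}z=m_0+\int\frac{m(d\omega)}{z^2+\omega^2},
\]
with a constant $m_0\ge0$ and a positive measure $m$. Thus $\varphi$ is non-negative and non-increasing.

With $\nu=1/\tau$ we have
\[
\int_0^\infty e^{-\nu|t-s|}c_0(s)\,ds=\frac1{\nu-\bar\alpha}\Big[\frac{2\nu}{\nu+\bar\alpha}e^{-\bar\alpha t}-e^{-\nu t}\Big].
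\]
It follows that
\begin{align*}
\operatorname{Re}Q_\tth(c_0,c-c_0)&=\frac{D_0\,\varphi(\bar\alpha)}{4\bar\alpha}\ge0,\\
\operatorname{Re}Q_\nth(c_0,c-c_0)&=\frac{F_0\nu}{(\nu+\bar\alpha)^2}\Big[\frac{\varphi(\bar\alpha)}{2\bar\alpha}+\frac{\varphi(\bar\alpha)-\varphi(\nu)}{\nu-\bar\alpha}\Big]\ge0 ,
\end{align*}
where the case $\nu=\bar\alpha$ follows by continuity. This completes the proof of Result 1.

\medskip
To turn it into a bound on $R$, let
\[
h_\beta(\tau)=\frac{\sum_k\beta_k^{-1}(1+\tau\beta_k)^{-1}}{\sum_k\beta_k^{-1}} .
\]
Whenever $\av a\le\kappa$, and in particular under (H2), we have $\bar\alpha_k\le\kappa\alpha_k$. Equation~(\ref{sandwich}) then yields
\begin{equation}
\frac\theta\kappa\,h_\alpha(\kappa\tau)\le\frac{W_\nth}{W_\tth+W_\mix}\le R\le\frac{W_\nth+W_\mix}{W_\tth}\le\kappa\,\theta\,h_\alpha(\tau).
\label{Rbounds}
\end{equation}

\section{Non-thermal fluctuations at long wavelengths}

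We now remove the factors of $\kappa$ for large systems. In this section we assume (H2) and fix $M<\infty$. The word ``uniformly'' refers to all $L$, $D_0$, $F_0$ and $\tau$ with $S\le M$. Constants $C$ do not depend on these four parameters. We often use the count
\begin{equation}
\#\{k:0<|k|\le\rho\}\le CN\rho^d\qquad(\rho>0).
\label{count}
\end{equation}

\medskip\noindent
{\bf Result 2.} {\it There is a constant symmetric matrix $a_*$, with $1\le a_*\le\av a$, which depends on the four parameters and converges as $L\to\infty$ at fixed noise, such that the following holds. Let $Z^*$ be the stationary solution of
\[
\partial_tZ^*=-\D^\dagger a_*\D Z^*+P(\eta_\tth+\eta_\nth),
\]
driven by the same realization of the noises as $Z$. Then, in any dimension,
\begin{equation}
\frac1N\sum_{0<|k|\le\rho}\alpha_k\av{|Z_k-Z_k^*|^2}\le S\,\varepsilon(\rho)\,\rho^d
\label{linear}
\end{equation}
uniformly, where $\varepsilon$ is bounded and $\varepsilon(\rho)\to0$ as $\rho\to0$.}

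\medskip
The nonlinearity thus changes the moduli but neither noise, and both noises see the same moduli. The proof uses the corrector method of homogenization in time-dependent media \cite{LOY,CDS}. The expansion about a constant medium is of the kind used by Conlon and Fahim \cite{CF}. Here the medium is produced by the unknown steady state, so we must first show that it decorrelates in space, uniformly.

\medskip\noindent
{\it Step 1: the steady state is quasi-local.} By a field we mean a function $f(x,t)$ of the noise that commutes with space-time shifts, given for each value of the four parameters. Put $\|f\|^2=\av{|f(0,0)|^2}$. Call $f$ {\it local} if it is uniformly bounded and there is a fixed $\ell$ such that $f(0,0)$ depends only on the noise histories at the sites $|x|_\infty\le\ell$, through the same function for all $L>2\ell$. Call $f$ {\it quasi-local} if it is a uniform limit of local fields in the norm $\|\cdot\|$. Quasi-local fields form a Banach space under $\sup\|f\|$, and their means converge as $L\to\infty$ at fixed noise. We need three properties.

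(a) Let $\Pi_\rho$ project on wave vectors $|q|\le\rho$. If $f$ is quasi-local, then $\|\Pi_\rho f-\av f\|\to0$ as $\rho\to0$, uniformly over $L\ge1/\rho$. Indeed, the covariance of a local field vanishes beyond distance $2\ell$. Its structure factor is therefore bounded, and the squared norm in question is $O((\rho+1/L)^d)$. The general case follows because $\Pi_\rho$ is a contraction.

(b) Lipschitz functions of a quasi-local field are quasi-local. So are bounded continuous functions, by Chebyshev's inequality and uniform continuity on compact sets. So is the product of a uniformly bounded quasi-local $f$ with a quasi-local $g$. For this, use $\|fg-f'g'\|\le\sup|f|\,\|g-g'\|+\sup|g'|\,\|f-f'\|$, and choose first the local field $g'$ and then $f'$.

(c) With the mode $q=0$ omitted, define
\[
\Gamma=\kappa\D(\partial_t+\kappa A_0)^{-1}\D^\dagger,\qquad Y=\D(\partial_t+\kappa A_0)^{-1}P(\eta_\tth+\eta_\nth).
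\]
The symbol of $\Gamma$ is $\kappa b_qb_q^\dagger/(i\omega+\kappa\alpha_q)$, so $\|\Gamma f\|\le\|f\|$. We claim that $\Gamma$ preserves quasi-locality and that $Y$ is quasi-local.

Take a smooth even cutoff $0\le\psi(q)\le1$, equal to $0$ for $|q|\le\rho/2$ and to $1$ for $|q|\ge\rho$. For local $f$, the bounded structure factor and Eq.~(\ref{count}) give $\|\Gamma(1-\psi)f\|^2=O(\rho^d)$ uniformly. The operator $\Gamma\psi$ is convolution with the periodization of the kernel
\[
\int\frac{d^dq}{(2\pi)^d}\,e^{iq\cdot x}\,\kappa\,\psi(q)\,b_qb_q^\dagger\,e^{-\kappa\alpha_qt},\qquad x\in\mathbb Z^d,\quad t>0 .
\]
Integration by parts bounds this kernel by $C_\rho e^{-t/C_\rho}(1+|x|)^{-d-1}$. Truncating it in $x$ gives a local field with a uniformly small error. This proves the first claim.

Similarly, $\|(1-\psi)Y\|^2\le CS\rho^d$. The kernel of $\psi Y$ obeys the same bound as above, so the term at position $x$ has norm at most $C_\rho\sqrt S(1+|x|)^{-d-1}$. Truncating in $x$ leaves a Gaussian variable of uniformly bounded variance. Clipping it at a large value gives a local field, again with a uniformly small error. This proves (c).

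Equation~(\ref{model}) can now be written as
\[
\D Z=Y+\Gamma\big[\D Z-\kappa^{-1}V'(\D Z)\big].
\]
By (H2), the right side is a contraction in $\D Z$ with constant $1-1/\kappa$, for each value of the parameters. By (b) and (c) it preserves quasi-locality. Its unique fixed point $\D Z$ is therefore quasi-local, and so is $a=V''(\D Z)$.

\medskip\noindent
{\it Step 2: the effective moduli.} The function $u_k=G^\dagger e_k$ solves
\begin{equation}
\partial_tu_k+\D^\dagger\tilde a\D u_k=0,\qquad u_k(0)=e_k,\qquad \tilde a(x,t)=a(x,-t).
\label{uk}
\end{equation}
In Steps 2 and 3 we regard fields as functions of the time-reversed noise, which has the same law. Then $\tilde a$ is quasi-local.

For a constant vector $p$, let the corrector $\chi$ be the stationary solution, of zero spatial mean, of
\begin{equation}
\partial_t\chi+\D^\dagger j=0,\qquad j=\tilde a(p+g),\qquad g=\D\chi .
\label{corrector}
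\end{equation}
It exists at each $L$ because the propagator decays exponentially, and it is linear in $p$. Since $\D^\dagger p=0$, Eq.~(\ref{corrector}) implies
\[
g=\Gamma[(1-\tilde a/\kappa)(p+g)].
\]
This is again a contraction, so $g$ and $j$ are quasi-local, with $\|g\|+\|j\|\le C|p|$.

Define the real matrix $\hat a$ by $\av j=\hat ap$, and let $a_*$ be its symmetric part. For real $p$, stationarity of $\chi^2$ gives $\av{g\cdot j}=0$, so that
\[
p\cdot a_*p=\av{p\cdot\tilde a(p+g)}=\av{(p+g)\cdot\tilde a(p+g)} .
\]
As $\av g=0$, the last expression is at least $|p|^2$. The Cauchy--Schwarz inequality applied to the middle expression gives $a_*\le\av a$. The relaxation rates of $Z^*$ therefore satisfy
\begin{equation}
\alpha_k\le\beta_k\equiv b_k^\dagger a_*b_k\le\kappa\alpha_k .
\label{beta}
\end{equation}
Up to an error $O(|k||b_k|)$, the vector $b_k$ is purely imaginary if $T>0$ and real if $T=0$. The antisymmetric part of $\hat a$ thus contributes little:
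\begin{equation}
|b_k^\dagger\hat ab_k-\beta_k|\le C|k|\alpha_k .
\label{anti}
\end{equation}

\medskip\noindent
{\it Step 3: a long wave relaxes deterministically.} We show that, uniformly,
\begin{equation}
\sup_{t\ge0}\av{|u_k(t)-e^{-\beta_kt}e_k|^2}\le\varepsilon_1(|k|),
\label{wave}
\end{equation}
where $\varepsilon_1\le4$ is non-decreasing and tends to $0$ at $0$. The bound $4$ is immediate, so let $k\ne0$ be small.

Put $\rho=|k|^{1/2}$, and note that $L\ge1/\rho$. Take the corrector with $p=b_k$, and write $f^<=\Pi_\rho f$ and $f^>=f-f^<$. By (a) and linearity in $p$,
\begin{equation}
\|g^<\|+\|j^<-\av j\|=o(|b_k|)
\label{low}
\end{equation}
uniformly as $k\to0$. The explicit form of $b_q$ gives
\begin{equation}
|b_{q+k}-b_q|+|b_k|\le C\frac{|k|}{|q|}|b_q|\le C\rho\,|b_q|\qquad(|q|>\rho).
\label{symbols}
\end{equation}
Define $\D_k$ by $\D(e_kf)=e_k\D_kf$, so that its symbol is $b_{q+k}$. Since $\|\D\chi\|\le C|b_k|$, Eq.~(\ref{symbols}) implies
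\begin{equation}
\|\chi^>\|\le C\rho,\qquad\|(\D_k-\D)\chi^>\|\le C\rho|b_k| .
\label{high}
\end{equation}

We compare $u_k$ with $v=e^{-\beta_kt}e_k(1+\chi^>)$. We have
\[
\D_k(1+\chi^>)=b_k+g+r_1,\qquad r_1=-g^<+(\D_k-\D)\chi^> ,
\]
and $\partial_t\chi^>=-\D^\dagger j^>$. Substitution gives
\[
(\partial_t+\D^\dagger\tilde a\D)v=e^{-\beta_kt}e_k\Big\{\D_k^\dagger\big[\tilde ar_1+j^<-\av j\big]+(\D_k-\D)^\dagger j^>-\beta_k\chi^>+\big(b_k^\dagger\hat ab_k-\beta_k\big)\Big\}.
\]
The square bracket has norm $o(|b_k|)$, by Eqs.~(\ref{low}) and (\ref{high}). The other three terms have no component at $q=-k$. Each can therefore be written as $\D_k^\dagger$ of a field, obtained by multiplying its Fourier components by $b_{q+k}/|b_{q+k}|^2$. By Eqs.~(\ref{symbols}), (\ref{high}) and (\ref{anti}), these three fields have norms at most $C\rho|b_k|$, $C\rho^2|b_k|$ and $C|k||b_k|$ respectively. Hence
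\[
(\partial_t+\D^\dagger\tilde a\D)v=e^{-\beta_kt}\D^\dagger(e_kr),\qquad\|r\|=o(|b_k|).
\]
Subtracting this from Eq.~(\ref{uk}) and using $\tilde a\ge1$, we find for $w=u_k-v$ that
\[
\frac d{dt}|w|^2\le-2|\D w|^2+2e^{-\beta_kt}|\D w|\,|e_kr|\le\tfrac12e^{-2\beta_kt}|e_kr|^2 .
\]
Therefore $\av{|w(t)|^2}\le\|\chi^>\|^2+\|r\|^2/4\beta_k=o(1)$ for all $t$. The difference $v-e^{-\beta_kt}e_k$ is also small, by Eq.~(\ref{high}). This proves Eq.~(\ref{wave}).

\medskip\noindent
{\it Step 4: summation over times and modes.} The noise spectrum is at most $S$, so the Poincar\'e inequality applied to $Z_k-Z_k^*$ gives
\[
\av{|Z_k-Z_k^*|^2}\le S\int_0^\infty\av{|u_k(t)-e^{-\beta_kt}e_k|^2}\,dt .
\]
Now let $\rho>0$ be arbitrary. We insert this bound on the left of Eq.~(\ref{linear}) and split the integral at $t_0=K/(T\rho^2+B\rho^4)$, with $K\ge1$. For $|k|\le\rho$ we have $\alpha_kt_0\le K$. By Eqs.~(\ref{count}) and (\ref{wave}), the times $t<t_0$ contribute at most $CSK\varepsilon_1(\rho)\rho^d$.

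For later times, note that $G(t)$ has the same law as $U=U(t,0)$, and that
\[
\frac d{dt}\operatorname{tr}U^\dagger U=-2\operatorname{tr}U^\dagger AU\le-2\sum_k\alpha_k|U^\dagger e_k|^2 .
\]
Integrating and using Eq.~(\ref{trace}), we obtain
\[
\sum_k\alpha_k\int_{t_0}^\infty\av{|u_k(t)|^2}\,dt\le\frac12\sum_ke^{-2\alpha_kt_0}\le CN\rho^dK^{-d/4}.
\]
The last step follows from Eq.~(\ref{count}) and $\alpha_kt_0\ge C^{-1}K\min(|k|^2/\rho^2,|k|^4/\rho^4)$. The same bound holds with $e^{-\beta_kt}e_k$ in place of $u_k$, by Eq.~(\ref{beta}). Equation~(\ref{linear}) follows with
\[
\varepsilon(\rho)=C\inf_{K\ge1}\big[K\varepsilon_1(\rho)+K^{-d/4}\big],
\]
which completes the proof of Result 2.

\section{Non-thermal fluctuations in a 1+1 dimensional nonlinear string}

We assume (H2) and fix $D_0>0$. The scale of the roughness is $I_L=N^{-1}\sum_k\alpha_k^{-1}$. For a string it grows as $L$ if $T>0$ and as $L^3$ if $T=0$. Summing Eq.~(\ref{linear}) over dyadic shells, with radii $\rho$ from order $1/L$ to order $1$, gives
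\begin{equation}
\av{(Z(x,t)-Z^*(x,t))^2}\le CS\sum_\rho\frac{\varepsilon(\rho)\,\rho^d}{T\rho^2+B\rho^4}=o(I_L).
\label{close}
\end{equation}
Indeed, without the factor $\varepsilon$ the sum is of order $I_L$, which diverges, while the shells above any fixed radius contribute a bounded amount.

Conditional expectation is a contraction in mean square. Equation~(\ref{close}) therefore gives $W_i=\Phi_i[\beta]+o(I_L)$ and $W_\mix=o(I_L)$. Since $\Phi_\tth[\beta]\ge D_0I_L/2\kappa$, we arrive at
\begin{equation}
R=\theta\,h_\beta(\tau)+o(1),\qquad W_\mix/W_\tth\to0\qquad(L\to\infty).
\label{R}
\end{equation}
This holds uniformly in $\tau$ and $F_0$ as long as $\theta$ stays bounded.

We can now prove the threshold statement. Fix $F_0$, so that $\theta=\tau/\tau_c$, and put $\tau_1=2\kappa\tau_c$. Both sums in $h_\beta$ are dominated by $k\to0$, so $h_\beta(\tau)\to1$ uniformly for bounded $\tau$. Equation~(\ref{R}) then gives $R\to\tau/\tau_c$, and proves Eq.~(\ref{threshold}) for $\tau\le\tau_1$. For $\tau\ge\tau_1$ we use the left side of Eq.~(\ref{Rbounds}). It increases with $\tau$, because each $\tau/(1+\kappa\tau\alpha_k)$ does. At $\tau_1$ it equals $2h_\alpha(\kappa\tau_1)$, which tends to $2$. It therefore exceeds $1$ for all $\tau\ge\tau_1$ once $L$ is large. This completes the proof for $d=1$.

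Reference~\cite{C} normalizes the force by $F_0\propto1/\tau$, which keeps $\theta$ fixed. Equation~(\ref{R}) covers this case for all $\tau$. For $T>0$ we have $\beta_k=\sigma k^2(1+O(|k|))$, where $\sigma=T(a_*)_{11}\in[T,\kappa T]$ is the effective tension. The modes $k=2\pi n/L$ with $|n|>n_0$ carry a fraction $O(1/n_0)$ of $\sum_k\beta_k^{-1}$. We may thus replace $\beta_k$ by $\sigma k^2$ and sum over all $n\ne0$, with an error in $h_\beta$ that vanishes uniformly in $\tau$. Using $\sum_{n\ge1}(\pi^2n^2+y^2)^{-1}=(y\coth y-1)/2y^2$, we find
\begin{equation}
R=\theta\Big[1-\frac{3(y\coth y-1)}{y^2}\Big]+o(1),\qquad y=\frac L{2\sqrt{\sigma\tau}} .
\label{string}
\end{equation}
The nonlinearity enters only through $\sigma$. The bracket tends to $1$ for $\sigma\tau\ll L^2$ and to $0$ for $\sigma\tau\gg L^2$. At fixed $\theta$, a very long relaxation time therefore suppresses the non-thermal share of the roughness.

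The string of Ref.~\cite{CKI} has $B=0$ and $V(p)=p^2/2+\mu p^{2n}/2n$ with $\mu>0$. It satisfies (H1) but not (H2), so only Result 1 applies to its lattice version. Stationarity of $Z^2$ and Gaussian integration by parts give
\[
\av{\D Z\cdot V'(\D Z)}\le\frac{D_0}2+\frac1N\int_0^\infty C_\nth(t)\av{\operatorname{tr}G(t)}\,dt\le\frac S2 .
\]
Thus $\mu\av{(\D Z)^{2n}}\le S/2$, and H\"older's inequality yields
\[
\av a\le\kappa_n\equiv1+(2n-1)\mu^{1/n}(S/2)^{1-1/n}.
\]
Equation~(\ref{Rbounds}) then holds with the explicit constant $\kappa_n$. Also, by Eq.~(\ref{sandwich}), $W$ lies between $\kappa_n^{-2}$ and $1$ times its harmonic value, even when $D_0=0$. At fixed noise, $W$ is therefore of order $L$. This proves, on the lattice, the Edwards--Wilkinson roughness exponent $1/2$ predicted in Ref.~\cite{CKI}.

\section{Non-thermal fluctuations in a 2+1 dimensional nonlinear membrane}

We return to (H2). For $d=2$, $I_L$ grows as $\ln L$ if $T>0$ and as $L^2$ if $T=0$. The derivation of Eqs.~(\ref{close}), (\ref{R}) and (\ref{threshold}) used the dimension only through the divergence of $I_L$. The threshold statement therefore holds for the membrane as well, with or without tension.

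The crossover differs from that of the string. For $T>0$ we have $\beta_k=k\cdot\sigma k\,(1+O(|k|))$, where $\sigma$ is now a $2\times2$ matrix with $T\le\sigma\le\kappa T$. Comparison with an integral gives
\[
\frac1N\sum_{0<|k|\le L^{-\zeta}}\frac1{\beta_k}=\frac{(1-\zeta)\ln L}{2\pi\sqrt{\det\sigma}}+O(1),\qquad0\le\zeta\le1 .
\]
The factor $(1+\tau\beta_k)^{-1}$ differs from the indicator function of $|k|\le\tau^{-1/2}$ by at most $C\min(\tau|k|^2,1/\tau|k|^2)$. Each dyadic shell contributes $O(1)$ to $N^{-1}\sum_k\beta_k^{-1}$, so replacing one by the other costs $O(1)$ in total. Equation~(\ref{R}) becomes
\begin{equation}
R=o(1)+\theta\times\begin{cases}1,&\tau\le1,\\[1mm] 1-\dfrac{\ln\tau}{2\ln L},&1\le\tau\le L^2,\\[2mm] 0,&\tau\ge L^2.\end{cases}
\label{membrane}
\end{equation}
Here the elastic energy has dropped out altogether. At fixed $\theta<1$, thermal noise dominates a large membrane for every $\tau$. At fixed $\theta>1$ and $\tau=L^{2\zeta}$, non-thermal noise dominates if $\zeta<1-1/\theta$, and thermal noise dominates if $\zeta>1-1/\theta$.

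\section{Conclusions}

The large-$\tau$ criterion of Ref.~\cite{C} can be made exact, and it extends to nonlinear membranes. At fixed force variance, non-thermal fluctuations take over at $\tau_c=D_0/2F_0$, for every energy satisfying (H2). The threshold is universal because the long waves respond to both noises through the same renormalized moduli, which cancel in the ratio. If $F_0\tau$ is held fixed instead, a large $\tau$ works against the non-thermal share of the roughness, as Eqs.~(\ref{string}) and (\ref{membrane}) show. Reference~\cite{C} compares correlations at a time lag of order $\tau$. At fixed $\tau$ this does not affect our limit, since the mean square increment of $Z^*$ over a fixed lag stays bounded while $I_L$ diverges.

The proof gives no rate of convergence in $L$, so for a membrane of given size the explicit statement is Eq.~(\ref{Rbounds}). For unbounded moduli we have obtained bounds but not the exact threshold. Non-convex energies, non-Gaussian active forces and hydrodynamic interactions are not covered.

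\begin{thebibliography}{99}
\bibitem{PB} J. Prost and R. Bruinsma, Europhys. Lett. {\bf 33}, 321 (1996).
\bibitem{C} A. K. Chattopadhyay, {\it Role of fluctuations in membrane models: thermal versus non-thermal}, arXiv:1109.5741.
\bibitem{Gov} N. Gov, Phys. Rev. Lett. {\bf 93}, 268104 (2004).
\bibitem{LSL} B. Loubet, U. Seifert and M. A. Lomholt, {\it Effective tension and fluctuations in active membranes}, arXiv:1112.2919.
\bibitem{Fodor} \'E. Fodor, C. Nardini, M. E. Cates, J. Tailleur, P. Visco and F. van Wijland, Phys. Rev. Lett. {\bf 117}, 038103 (2016).
\bibitem{MA} D. Martin and T. Arnoulx de Pirey, {\it AOUP in the presence of Brownian noise: a perturbative approach}, arXiv:2009.13476.
\bibitem{CKI} A. M. C\'amara, A. B. Kolton and J. L. Iguain, {\it Roughening of active nonlinear interfaces with broken tilt symmetry}, arXiv:2606.12190.
\bibitem{LDS} Z.-W. Lai and S. Das Sarma, Phys. Rev. Lett. {\bf 66}, 2348 (1991).
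\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. {\bf 22}, 366 (1976); H. J. Brascamp, E. H. Lieb and J. L. Lebowitz, Bull. Int. Stat. Inst. {\bf 46}, 393 (1975).
\bibitem{NS} A. Naddaf and T. Spencer, Commun. Math. Phys. {\bf 183}, 55 (1997).
\bibitem{GOS} G. Giacomin, S. Olla and H. Spohn, Ann. Probab. {\bf 29}, 1138 (2001).
\bibitem{Thoma} E. Thoma, {\it Thermodynamic and scaling limits of the non-Gaussian membrane model}, arXiv:2112.07584.
\bibitem{CDS} P. Cardaliaguet, N. Dirr and P. E. Souganidis, {\it Scaling limits and stochastic homogenization for some nonlinear parabolic equations}, arXiv:2004.03857.
\bibitem{AD} S. Armstrong and P. Dario, {\it Quantitative hydrodynamic limits of the Langevin dynamics for gradient interface models}, arXiv:2203.14926.
\bibitem{Bog} V. I. Bogachev, {\it Gaussian Measures} (American Mathematical Society, 1998), Chaps. 4 and 5.
\bibitem{Temam} R. Temam, {\it Infinite-Dimensional Dynamical Systems in Mechanics and Physics} (Springer, 1997), Chap. V.
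\bibitem{Bhatia} R. Bhatia, {\it Matrix Analysis} (Springer, 1997), Chap. II.
\bibitem{LOY} C. Landim, S. Olla and H.-T. Yau, Probab. Theory Relat. Fields {\bf 112}, 203 (1998).
\bibitem{CF} J. G. Conlon and A. Fahim, {\it Strong convergence to the homogenized limit of parabolic equations with random coefficients}, arXiv:1203.5345; part II, arXiv:1305.0837.
\end{thebibliography}

\end{document}
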